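\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Continuity of Fourier multipliers]
{A short proof of the continuity of Fourier multipliers on $\dot W^1_1(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazaniecki and Wojciechowski showed that for $d\ge2$ the Fourier multipliers of
$\dot W^1_1(\R^d)$ are continuous. We give a short self-contained proof. It uses
neither Ornstein's non-inequality, nor the Bonami--Poornima theorem, nor Riesz
products.
\end{abstract}

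\maketitle

\section{Introduction}

This note concerns translation invariant operators that are bounded in the
seminorm $\|\nabla f\|_1$. The symbol of such an operator need not be the Fourier
transform of a measure \cite{Po}. It is easily seen to be continuous away from
the origin, and the difficulty lies at the origin itself.

Bonami and Poornima \cite{BP} deduced from Ornstein's non-inequality \cite{Or}
that a symbol homogeneous of degree zero must be constant. Kazaniecki and
Wojciechowski \cite{KW} then proved continuity in general. They reduce one of
three cases to \cite{BP}. The other two are settled by a construction of test
functions and by $L^1$ lower bounds for combinations of Riesz products.
Curc\u{a} \cite{Cu} simplified the Riesz product argument and extended the
theorem to derivatives of higher order and to the $L^\infty$ norm. To our
knowledge, the earlier proofs in the $L^1$ case all depend on \cite{BP}, and so
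on Ornstein's theorem.

The proof below has three ingredients. First, we pass to periodic functions by
a slowly varying cutoff, as in de Leeuw's theorem \cite{dL}. Second, for an even
symbol $m$ we introduce a Bellman function, which is convex in the directions
given by the cluster values of $m$ at the origin. Third, a telescoping sum shows
that these directions form the graph of a linear map, and this leaves room for
only one cluster value. Odd symbols are handled by squaring. The result of
\cite{BP} for $\dot W^1_1$ now becomes a corollary.

The second ingredient is adapted from the convexity approach to Ornstein's
theorem, due to Conti, Faraco and Maggi \cite{CFM}, Kirchheim and Kristensen
\cite{KK}, and Kazaniecki, Stolyarov and Wojciechowski \cite{KSW}; see also
\cite{FG}. In particular, Lemma~\ref{convex} is modelled on
\cite[Sections 2 and 3]{KSW}, including the passage from cosine averages to
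convexity, and \eqref{sub} is an observation from \cite[Section 2]{KK}. These
papers treat differential operators and use their locality and homogeneity. We
use widely separated frequencies instead, a device familiar from \cite{Bo} and
\cite{KW}. What seems to be new is the use of the Bellman function for an
arbitrary even symbol, the squaring, and the estimate \eqref{second}, which
replaces the theorems of \cite{KK,KSW} on homogeneous directionally convex
functions. No result of the cited papers is assumed.

We fix the following notation. Functions are complex valued and $|\cdot|$ is the
Euclidean norm.
\begin{itemize}
\item[$\cdot$] $\mathscr S(\R^d)$ is the Schwartz class, and
$\mathscr Ff(\xi)=\int f(x)e^{-i\ip{\xi}{x}}\,dx$. Other normalizations only
dilate the symbols.
\item[$\cdot$] $\Pol$ is the space of finite sums
$f(x)=\sum_q c_qe^{i\ip{q}{x}}$ with $q\in\Q^d$. Any finitely many of them have a
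common period in all the variables.
\item[$\cdot$] $\E g$ is the mean of a continuous periodic function $g$ on $\R^d$
over a period cube.
\item[$\cdot$] $\T=\R/2\pi\mathbb Z$, and $d\theta$ is its Haar measure of mass
one.
\end{itemize}
The space $\dot W^1_1(\R^d)$ consists of the distributions with integrable
gradient, taken modulo constants and normed by $\|\nabla f\|_1$. For
$m\in L^\infty(\R^d)$ put $T_mf=\mathscr F^{-1}(m\mathscr Ff)$. We call $m$ a
Fourier multiplier on $\dot W^1_1(\R^d)$ if, for some constant $C$,
\begin{equation}\label{mult}
\|\nabla T_mf\|_1\le C\|\nabla f\|_1\qquad\text{for all }f\in\mathscr S(\R^d).
\end{equation}

\begin{theorem}[Kazaniecki, Wojciechowski]\label{main}
Let $d\ge2$. Every Fourier multiplier on $\dot W^1_1(\R^d)$ coincides almost
everywhere with a bounded continuous function on $\R^d$.
\end{theorem}

Section 2 contains the proof. It uses two lemmas, which are proved in Section 3.

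\section{Proof of the main theorem}

If $g$ is a Gaussian, then by \eqref{mult} each $\xi_jm(\xi)\mathscr Fg(\xi)$ is
the Fourier transform of an integrable function. So we may take $m$ bounded and
continuous on $\R^d\setminus\{0\}$, and we must show that it has a limit at $0$.

Any bounded continuous function $m$ on $\R^d\setminus\{0\}$ acts on $\Pol$ by
$T_mf=\sum_{q\ne0}m(q)c_qe^{i\ip{q}{x}}$. Call such a function \emph{admissible}
if, for some $K>0$,
\begin{equation}\label{adm}
\E|\nabla T_mf|\le K\,\E|\nabla f|\qquad\text{for all }f\in\Pol.
\end{equation}

\begin{lemma}\label{transfer}
Every Fourier multiplier on $\dot W^1_1(\R^d)$ is admissible.
\end{lemma}

We show that every admissible function has a limit at $0$. Linear combinations of
admissible functions are admissible. So are products, since
$T_{m_1m_2}=T_{m_1}T_{m_2}$ on $\Pol$. Replacing $f(x)$ by $f(-x)$, we see that
$m(-\xi)$ is admissible together with $m(\xi)$. Hence it suffices to treat even
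and odd $m$ separately.

\subsection{Proof in the even case}

Write $Df=(\nabla f,\nabla T_mf)$. On $\C^d\times\C^d$ define
\[
V(a,b)=K|a|-|b|,\qquad B(z)=\inf_{f\in\Pol}\E\,V(z+Df).
\]
By \eqref{adm}, $B(0)=0$. The functions of $z$ under the infimum are Lipschitz
with constant $L=K+1$, so $B$ is finite and $L$-Lipschitz. Replacing $f$ by $tf$,
and taking $f=0$, we get respectively
\begin{equation}\label{basic}
B(tz)=tB(z)\quad(t>0),\qquad\qquad B(0,b)\le-|b|.
\end{equation}

Let $\Gamma\subset\R^d\times\C^d$ be the set of all limits
\begin{equation}\label{cone}
u=\lim_{n\to\infty}t_n\big(\xi_n,\,m(\xi_n)\xi_n\big),\qquad
t_n\in\R,\quad \xi_n\in\Q^d\setminus\{0\},\quad \xi_n\to0.
\end{equation}
It is closed under multiplication by real numbers. For each $v\in\R^d$ it
contains a point $(v,\Phi(v))$ with $\Phi(v)=\Omega(v)v$, $\Omega(v)\in\C$.
Indeed, take $t_n=n$ and $n\xi_n\to v$, and pass to a subsequence along which
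$m(\xi_n)$ converges.

\begin{lemma}\label{convex}
Let $m$ be even and admissible. For all $z\in\C^d\times\C^d$ and $u\in\Gamma$,
the function $t\mapsto B(z+tu)$ is convex on $\R$.
\end{lemma}

\emph{Step 1: $\Gamma$ is the graph of $\Phi$.}
Let $u=(v,y)\in\Gamma$. By Lemma~\ref{convex}, homogeneity and continuity,
\begin{equation}\label{sub}
B(z+u)-B(z)\le\lim_{t\to\infty}\frac{B(z+tu)-B(z)}{t}=B(u).
\end{equation}
Taking $z=(0,b-y)$ and using \eqref{basic}, we obtain
\begin{equation}\label{peak}
B(v,b)\le B(v,y)-|b-y|\qquad\text{for all }b\in\C^d.
\end{equation}
Thus $y$ is the only point at which $B(v,\cdot)$ attains its maximum. The same
holds for $\Phi(v)$, so $y=\Phi(v)$. It follows that $\Phi(tv)=t\Phi(v)$ for
$t\in\R$, and that the function
\[
N(v):=B(v,\Phi(v))=\max_bB(v,b)
\]
is $L$-Lipschitz on $\R^d$.

\smallskip
\emph{Step 2: $\Phi$ is additive.}
Let $v,h\in\R^d$. Convexity in the direction $(h,\Phi(h))$ gives
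\[
2N(v)\le B\big(v+h,\Phi(v)+\Phi(h)\big)+B\big(v-h,\Phi(v)-\Phi(h)\big).
\]
Estimate the first term by \eqref{peak} and the second by $N(v-h)$. This yields
\begin{equation}\label{second}
|\Phi(v+h)-\Phi(v)-\Phi(h)|\le N(v+h)-2N(v)+N(v-h).
\end{equation}
Given $w\in\R^d$, put $h=w/n$ and add the inequalities \eqref{second} written at
the points $v,v+h,\dots,v+(n-1)h$. Since $n\Phi(h)=\Phi(w)$, the triangle
inequality and telescoping give
\begin{align*}
|\Phi(v+w)-\Phi(v)-\Phi(w)|
&\le N(v+w)-N(v+w-h)-N(v)+N(v-h)\\
&\le 2L|w|/n.
\end{align*}
Now let $n\to\infty$.

\smallskip
\emph{Step 3: the limit exists.}
By Step 2, $\Omega(v+w)(v+w)=\Omega(v)v+\Omega(w)w$. Hence $\Omega(v)=\Omega(w)$
whenever $v$ and $w$ are linearly independent. As $d\ge2$, the function $\Omega$
equals a constant $\lambda$ on $\R^d\setminus\{0\}$.

Suppose that $\xi_n\to0$ in $\Q^d\setminus\{0\}$ and $m(\xi_n)\to\mu$. Along a
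subsequence, $\xi_n/|\xi_n|$ tends to a unit vector $v$. Then
$(v,\mu v)\in\Gamma$, so $\mu=\lambda$ by Step 1. Since $m$ is bounded, it tends
to $\lambda$ as $\xi\to0$ through rational points. Since it is continuous off the
origin, $\lim_{\xi\to0}m(\xi)=\lambda$.

\subsection{Proof in the odd case}

The function $m^2$ is even and admissible, so it has a limit $\lambda^2$ at $0$.
Suppose that $\lambda\ne0$. Then $(m/\lambda)^2\to1$, so
$\operatorname{Re}(m/\lambda)$ has no zero on a small sphere centred at $0$. This
is impossible, because that function is odd and continuous and the sphere is
connected. Hence $\lambda=0$ and $m(\xi)\to0$. This proves Theorem~\ref{main}.
\qed

\section{Appendix}

Both lemmas use the fact that $D=(\nabla,\nabla T_m)$ almost commutes with
multiplication by a slowly varying function. The symbol of $D$ is
$\sigma(\xi)=i(\xi,m(\xi)\xi)$, with $\sigma(0)=0$. It is continuous on all of
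$\R^d$ because $m$ is bounded. Let $f=\sum_qc_qe^{i\ip{q}{x}}\in\Pol$. Let
$\varphi(x)=\int e^{i\ip{\eta}{x}}\,d\nu(\eta)$ belong to $\mathscr S(\R^d)$ or
to $\Pol$, where the measure $\nu$ is supported in $\{|\eta|\le r\}$. Then
\[
D(\varphi f)(x)-\varphi(x)Df(x)
=\sum_qc_q\int\big(\sigma(q+\eta)-\sigma(q)\big)e^{i\ip{q+\eta}{x}}\,d\nu(\eta).
\]
Consequently
\begin{equation}\label{slow}
\|D(\varphi f)-\varphi Df\|_\infty
\le\|\nu\|\sum_q|c_q|\sup_{|\eta|\le r}|\sigma(q+\eta)-\sigma(q)|.
\end{equation}
For fixed $f$, the right side tends to $0$ if $r\to0$ and the total variation
$\|\nu\|$ stays bounded.

\subsection{Proof of Lemma \ref{transfer}}

Fix $\varphi\in\mathscr S(\R^d)$ with $\varphi(0)\neq0$ and with compactly
supported Fourier transform. Put $\varphi_\eps(x)=\varphi(\eps x)$, and let
$f\in\Pol$. By \eqref{slow},
$\nabla T_m(\varphi_\eps f)-\varphi_\eps\nabla T_mf\to0$ uniformly as $\eps\to0$,
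so
\[
\eps^d\|\nabla T_m(\varphi_\eps f)\|_1
\ge\int_{|x|<1}|\varphi(x)|\,|(\nabla T_mf)(x/\eps)|\,dx-o(1).
\]
By the product rule,
\[
\eps^d\|\nabla(\varphi_\eps f)\|_1
\le\int_{\R^d}|\varphi(x)|\,|(\nabla f)(x/\eps)|\,dx
+\eps\|f\|_\infty\|\nabla\varphi\|_1 .
\]
For $\psi\in L^1(\R^d)$ and continuous periodic $g$ we have
$\int\psi(x)g(x/\eps)\,dx\to\E g\int\psi$. This is the Riemann--Lebesgue lemma
when $g$ is an exponential, and it follows in general by uniform approximation.
Applying \eqref{mult} to $\varphi_\eps f$ and letting $\eps\to0$, we therefore
get
\[
\E|\nabla T_mf|\int_{|x|<1}|\varphi|\le C\|\varphi\|_1\,\E|\nabla f|,
\]
which is \eqref{adm}. \qed

\subsection{Proof of Lemma \ref{convex}}

It is enough to show that, for all $z$ and all $u\in\Gamma$,
\begin{equation}\label{mean}
B(z)\le\int_\T B(z+u\cos\theta)\,d\theta.
\end{equation}
Indeed, $\beta(t)=B(z+tu)$ then satisfies
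$\beta(t)\le\int_\T\beta(t+s\cos\theta)\,d\theta$ for all real $s,t$. So does
every mollification $\tilde\beta$ of $\beta$, and Taylor's formula gives
$0\le s^2\tilde\beta''(t)/4+o(s^2)$ as $s\to0$. Thus the mollifications are
convex, and so is $\beta$.

To prove \eqref{mean}, fix $\eps>0$. The functions
$\theta\mapsto\E V(z+u\cos\theta+Df)$, $f\in\Pol$, and their infimum are all
$L|u|$-Lipschitz. Hence we can split $\T$ into finitely many arcs $I_j$ and choose
$f_j\in\Pol$ such that
\[
\E V(z+u\cos\theta+Df_j)\le B(z+u\cos\theta)+\eps
\qquad\text{for }\theta\in I_j.
\]
For $p_j\in L^1(\T)$ put
\[
Z(\theta,x)=z+u\cos\theta+\sum_jp_j(\theta)Df_j(x).
\]
If $p_j$ is the indicator function of $I_j$, then
\begin{equation}\label{near}
\int_\T\E V(Z(\theta,\cdot))\,d\theta<\int_\T B(z+u\cos\theta)\,d\theta+2\eps.
\end{equation}
The left side depends continuously on $p_j\in L^1(\T)$, because $V$ is Lipschitz
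and $Df_j$ is bounded. So we can fix trigonometric polynomials $p_j$ for which
\eqref{near} holds.

Take $t_n,\xi_n$ as in \eqref{cone} and define $g_{n,\theta}\in\Pol$ by
\[
g_{n,\theta}(x)=t_n\sin(\theta+\ip{\xi_n}{x})
+\sum_jp_j(\theta+\ip{\xi_n}{x})f_j(x).
\]
Since $m$ is even, $D$ maps the first term to
$t_n(\xi_n,m(\xi_n)\xi_n)\cos(\theta+\ip{\xi_n}{x})$. To the other terms we apply
\eqref{slow} with $\nu=\sum_k\widehat{p_j}(k)e^{ik\theta}\delta_{k\xi_n}$. The
norm of this measure does not depend on $n$ or $\theta$, and its support shrinks
to the origin. Thus, uniformly in $\theta$ and $x$,
\[
z+Dg_{n,\theta}(x)=Z(\theta+\ip{\xi_n}{x},x)+o(1)\qquad\text{as }n\to\infty.
\]
By the definition of $B$ and Fubini's theorem, with $\E$ acting in the variable
$x$,
\[
B(z)\le\int_\T\E V(z+Dg_{n,\theta})\,d\theta
=\E\int_\T V\big(Z(\theta+\ip{\xi_n}{x},x)\big)\,d\theta+o(1).
\]
The shift by $\ip{\xi_n}{x}$ does not change the inner integral, so the last mean
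equals the left side of \eqref{near}. Letting $n\to\infty$ and then $\eps\to0$
proves \eqref{mean}. \qed

\end{document}
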